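\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\X}{\mathfrak X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dM}{\mathrm d}
\newcommand{\pr}{\mathrm{pr}}
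\newcommand{\Id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lin}{\pi_{\g}}

\begin{document}

\title{Affine Lie algebras of representations, Maurer-Cartan elements and linearization of Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Lie algebra is nondegenerate in the sense of Weinstein if every Poisson structure having it as linear part is linearizable. We solve the linearization problem, and the local classification problem, for the linear parts $(\s\oplus\F\,\Id)\ltimes V$, where $\s$ is any semisimple Lie algebra and $V$ is any sufficiently large $\s$-module. Such a Poisson structure is determined by a single class read off from its quadratic terms, and the classes that occur form an explicit cone cut out by quadrics. This holds in the formal and analytic categories, and in the smooth category if $\s$ is compact. We deduce that $\gl_r\ltimes S^d\F^r$ is analytically nondegenerate for all $r\geq2$ and $d\geq5$, that every complex semisimple Lie algebra is a quotient of an indecomposable nonreductive nondegenerate one, and that the similarity algebras of spaces of spherical harmonics of high degree are smoothly nondegenerate. We also show that Weinstein's cohomological criterion for nondegeneracy is not necessary.
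\end{abstract}

\section{Introduction}

At a point where a Poisson structure vanishes, the cotangent space is a Lie algebra $\g$, and the Lie-Poisson structure on $\g^*$ is the first order approximation of the bracket. Weinstein \cite{Weinstein} called $\g$ formally, analytically or smoothly nondegenerate if every Poisson structure of the corresponding class with this linear part is locally isomorphic to it. Finding the nondegenerate Lie algebras is one of the basic open problems of local Poisson geometry. See \cite{DZbook,FM} for surveys. Formal nondegeneracy follows from the condition
\begin{equation}\label{eq:criterion}
H^2(\g,S^k\g)=0,\qquad\forall~k\geq2,
\end{equation}
and in this way Weinstein proved it for semisimple Lie algebras. Conn showed that these are analytically nondegenerate \cite{Conn1}, and smoothly nondegenerate when they are compact \cite{Conn2}.

Much less is known in the presence of a radical. Low dimensions were treated by Dufour \cite{Dufour} and Molinier \cite{Molinier}, and sums of copies of $\aff(1)$ by Dufour and Molinier \cite{DM}. The Levi decomposition theorems of Wade \cite{Wade}, Zung \cite{Zung} and Monnier and Zung \cite{MZ} linearize all brackets involving the Levi factor, but say nothing about the brackets inside the radical. With their help, Dufour and Zung \cite{DZ} proved that $\aff(r)=\gl_r\ltimes\F^r$ is analytically nondegenerate. As far as we know, all previous examples in which the Levi factor acts nontrivially on the radical are built from $\aff(r)$, and no such example was known in the smooth category.

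In this paper we consider the affine Lie algebra
\[
\g=\h\ltimes V,\qquad \h=\s\oplus\F\,\Id\subset\gl(V),
\]
of a faithful module $V$ over an arbitrary semisimple Lie algebra $\s$. Let $c$ be the codimension of the set of points of $V_\C^*$ at which $\h_\C$ has a nonzero stabilizer. Our hypothesis is $c\geq3$ or $c\geq4$. For a given $\s$, it excludes only finitely many faithful absolutely irreducible modules (Proposition \ref{pro:codim}). To a Poisson structure $\pi$ with linear part $\g$ we attach a class $\kappa(\pi)$, which is an invariant quadratic bivector field on $V^*$ taken modulo the ideal generated by $\h$. If $c\geq3$, then $\pi$ is linearizable exactly when $\kappa(\pi)=0$ (Theorem \ref{thm:linearization}). If $c\geq4$, then $\kappa$ is a complete invariant, and its values are precisely the classes whose Schouten square is zero (Theorem \ref{thm:classification}). The answer is the same in all three categories, provided that $\s$ is compact in the smooth one.

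The proof goes through Maurer-Cartan elements. We first show that $\pi$ has a Hamiltonian vector field conjugate to the Euler vector field of $V^*$. This turns $\pi$ into a Maurer-Cartan element of a differential graded Lie algebra $\cL$, of the kind that governs dynamical $r$-matrices \cite{Calaque,ES,Xu}. The hypothesis on $c$ implies that in low degrees $\cL$ is a de Rham complex. Its radial homotopy operator is available for formal, analytic and smooth functions alike, so no fast iteration scheme is needed beyond the one behind the Levi decomposition. Schematically,
\[
\fbox{\parbox{3.1cm}{\centering Poisson structure $\pi$ with linear part $\g$}}
\longmapsto
\fbox{\parbox{2.8cm}{\centering Maurer-Cartan element $B\in\cL^2$}}
\longmapsto
\fbox{\parbox{2.8cm}{\centering quadratic class $\kappa$ with $[\kappa,\kappa]=0$}}
\]

If $V\otimes V$ is multiplicity free, there is no nonzero class at all. This gives many infinite families of nondegenerate Lie algebras (Theorem \ref{thm:families} and Examples \ref{ex:forms}-\ref{ex:harmonics}). There are also modules for which nonzero classes exist but all of them are obstructed. The resulting Lie algebras are nondegenerate although \eqref{eq:criterion} fails (Theorem \ref{thm:obstructed}).

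We do not classify all nondegenerate Lie algebras, and that problem remains open. Among affine Lie algebras, our method leaves out the modules with $c\leq2$. The standard module of $\gl_r$ is one of them, so our results complement \cite{DZ} and do not contain it.

\vspace{2mm}
\noindent{\bf Notations:} The ground field $\F$ is $\R$ or $\C$, and $\F=\R$ in the smooth category. Functions and tensor fields are germs at the origin, or formal series, according to the category. A subscript $\C$ denotes complexification and a superscript $\s$ denotes invariants. The Schouten bracket is written $[\cdot,\cdot]$, with the signs for which $[Y,\cdot]$ is the Lie derivative along a vector field $Y$ and $[\pi,f]=-\{f,\cdot\}$.

\section{Preliminaries}

Throughout, $\s$ is a semisimple Lie algebra of dimension $m>0$, assumed to be {\bf compact in the smooth category}, and $V$ is a faithful $\s$-module of dimension $n$. Put $\h=\s\oplus\F\,\Id$ and $\g=\h\ltimes V$. Choose a basis $x_1,\dots,x_m$ of $\s$ and a basis $y_1,\dots,y_n$ of $V$, and let $x_0=\Id$. These are linear coordinates on $\g^*=\h^*\times V^*$. We abbreviate $\partial/\partial x_a$ to $\partial_a$.

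An endomorphism of $V$ extends to a derivation of $S(V)$, so we regard $\gl(V)$ as the Lie algebra of linear vector fields on $V^*$. Let $X_a$ be the vector field corresponding to $x_a$. In particular, $X_0$ is the Euler vector field. The Lie-Poisson structure of $\g$ is
\[
\lin=\pi_\h+\sum_{a=0}^m\partial_a\wedge X_a,
\]
where $\pi_\h$ is that of $\h$. The Hamiltonian vector field of $x_a$ is $\epsilon_a+X_a$, where $\epsilon_a$ is the coadjoint vector field on $\h^*$. Note that $\epsilon_0=0$.

\begin{defi}
A Poisson structure on $(\g^*,0)$ {\bf has linear part $\g$} if it differs from $\lin$ by terms of order at least two. Two such structures are {\bf equivalent} if they are related by a change of coordinates tangent to the identity. A structure equivalent to $\lin$ is {\bf linearizable}, and $\g$ is {\bf nondegenerate} if all Poisson structures with linear part $\g$ are linearizable.
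\end{defi}

Allowing arbitrary changes of coordinates gives the same notion of linearizability, since the linear part of a linearizing map is an automorphism of $\lin$. We need the Levi decomposition theorem in the following special case. It is due to Wade in the formal category, to Zung in the analytic one, and to Monnier and Zung in the smooth one.

\begin{thm}\label{thm:levi}{\rm(\cite{MZ,Wade,Zung})}
Every Poisson structure with linear part $\g$ is equivalent to one for which $\{x_a,\cdot\}=\epsilon_a+X_a$ for $1\leq a\leq m$.
\end{thm}

The other result that we quote is the acyclicity lemma of Peskine and Szpiro.

\begin{lem}\label{lem:acyclic}{\rm(\cite{PS})}
Let $0\to F_k\to\cdots\to F_0$ be a complex of finitely generated free modules over a polynomial ring over $\C$. If its homology in positive degrees vanishes after localization at every prime of height less than $k$, then this homology vanishes.
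\end{lem}

Denote by
\[
\X^k=S^kV\otimes\wedge^kV^*=\Hom(\wedge^kV,S^kV)
\]
the space of $k$-vector fields on $V^*$ with coefficients homogeneous of degree $k$. Thus $\X^0=\F$ and $\X^1=\gl(V)$. The sum $\X=\oplus_k\X^k$ is closed under the wedge product and the Schouten bracket, and $[X_0,\X]=0$. Put
\[
N=\X/(\h\wedge\X).
\]
We fix an $\s$-invariant graded complement of $\h\wedge\X$ in $\X$ and identify it with $N$. By the Leibniz rule, $[\X^\s,\h\wedge\X]\subset\h\wedge\X$. By complete reducibility, $N^\s=\X^\s/(\h\wedge\X)^\s$. Hence the Schouten bracket descends to $N^\s$.

\begin{defi}
The {\bf Poisson cone} of $V$ is
\[
\cP(V)=\{\kappa\in(N^2)^\s~|~[\kappa,\kappa]=0\ \text{in}\ N^3\}.
\]
The number $c=c(V)$ is the codimension in $V^*_\C$ of the zero set $\Sigma$ of $X_0\wedge X_1\wedge\cdots\wedge X_m$.
\end{defi}

\section{Maurer-Cartan elements associated to a module}

This section introduces the differential graded Lie algebra $\cL$ and classifies its Maurer-Cartan elements. We begin with a division property, which is a form of the de Rham-Saito lemma \cite{Saito}. The complexes in its proof are the classical resolutions of exterior powers \cite{Lebelt}.

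\begin{lem}\label{lem:free}
For $k\leq c$, the sequence
\begin{equation}\label{eq:exact}
S^2\h\otimes\X^{k-2}\longrightarrow\h\otimes\X^{k-1}\longrightarrow\X^k
\end{equation}
induced by the wedge product is exact. Moreover, the multiplication map $\mu:\wedge\h\otimes N\to\X$ is bijective in degrees $k\leq c$.
\end{lem}

\pf We may assume that $\F=\C$. Let $R=S(V)$ and $F=R\otimes V^*$. Consider the complex of free $R$-modules
\begin{equation}\label{eq:cartan}
0\longrightarrow S^k\h\otimes R\longrightarrow\cdots\longrightarrow\h\otimes\wedge^{k-1}F\longrightarrow\wedge^kF,
\end{equation}
whose differential sends $\xi_1\cdots\xi_i\otimes Q$ to $\sum_j\xi_1\cdots\widehat{\xi_j}\cdots\xi_i\otimes\xi_j\wedge Q$. Its $i$-th homology is the degree $k$ part of $\mathrm{Tor}_i^{\wedge\h}(\C,\wedge F)$. At a prime $\mathfrak p$ of height less than $c$, the vector fields $X_0,\dots,X_m$ are part of a basis of $F_{\mathfrak p}$. Then $\wedge F_{\mathfrak p}$ is a free $\wedge\h$-module, and the localized complex has no homology in positive degrees. By Lemma \ref{lem:acyclic}, the same is true of \eqref{eq:cartan} for $k\leq c$. The sequence \eqref{eq:exact} belongs to a homogeneous component of \eqref{eq:cartan}, so it is exact.

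The map $\mu$ is surjective by induction on the degree. Let $Z$ be its kernel. Since $\mu$ is an isomorphism modulo $\h$, we have $Z/\h Z\cong\mathrm{Tor}_1^{\wedge\h}(\C,\X)$. By \eqref{eq:exact}, this vanishes in degrees at most $c$. Hence so does $Z$. \qed\vspace{3mm}

Let $\cO$ be the ring of functions on $(\h^*,0)$. We view elements of $\cO\otimes\X$ as multivector fields on $\g^*$ which are vertical, that is, tangent to the fibers of $\g^*\to\h^*$. On them the Schouten bracket is $\cO$-bilinear. For every vertical multivector field $Q$,
\begin{equation}\label{eq:dpi}
[\lin,Q]=\sum_{a=0}^m\partial_a\wedge\big(\epsilon_aQ+[X_a,Q]\big)-\sum_{a=0}^mX_a\wedge\partial_aQ,
\end{equation}
where $\epsilon_a$ and $\partial_a$ act on the coefficients of $Q$. Indeed, both sides are derivations of degree $1$, and they agree on $\cO$, on the $y_i$ and on the $\partial/\partial y_i$. Define
\[
\cL^k=(\cO\otimes\X^k)^\s=\{Q\in\cO\otimes\X^k~|~\epsilon_aQ+[X_a,Q]=0,\ \forall~a\}.
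\]
By \eqref{eq:dpi} and the invariance of $\lin$, the operator $[\lin,\cdot]$ preserves $\cL=\oplus_k\cL^k$, and on $\cL$ it is equal to
\[
\dM=-\sum_{a=0}^mX_a\wedge\partial_a.
\]
So $\cL$ is a differential graded Lie algebra, with $\cL^k$ in degree $k-1$. For $B\in\cL^2$, the bivector field $\lin+B$ is Poisson if and only if $B$ is a {\bf Maurer-Cartan element}:
\begin{equation}\label{eq:MC}
\dM B+\tfrac12[B,B]=0.
\end{equation}
Let $\pr:\cL\to N^\s$ send $Q$ to the class of its value $Q(0)$ at $x=0$. It preserves brackets and $\pr\circ\dM=0$. Therefore $\pr B\in\cP(V)$ for every Maurer-Cartan element $B$.

\begin{lem}\label{lem:homotopy}
There are operators $K:\cL^k\to\cL^{k-1}$ for $k\leq c$, such that $K^2=0$, $(KQ)(0)=0$, and
\begin{equation}\label{eq:homotopy}
Q=\pr\,Q+\dM KQ+K\dM Q,\qquad\forall~Q\in\cL^k,\ k<c.
\end{equation}
\end{lem}

\pf Let $\Omega$ be the de Rham complex of $(\h^*,0)$. Sending $dx_a$ to $-X_a$ and applying $\mu$, we get an $\s$-equivariant map $\Omega\otimes N\to\cO\otimes\X$ which takes the de Rham differential to $-\sum_aX_a\wedge\partial_a$. By Lemma \ref{lem:free}, it is bijective in degrees at most $c$. In these degrees write $Q=\sum_jQ_j$ with $Q_j\in\Omega^j\otimes N$, and put
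\begin{equation}\label{eq:K}
(KQ)(x)=\sum_{j\geq1}\int_0^1\tau^{j-1}\,\iota_x\big(Q_j(\tau x)\big)\,d\tau.
\end{equation}
This is the homotopy operator of the Poincar\'e lemma, which has the stated properties. It preserves invariants because $\s$ acts linearly. \qed\vspace{3mm}

By a path we mean a family which depends smoothly on $t\in[0,1]$ and is defined on a common ball, a complex ball in the analytic category. In the formal category, smoothness in $t$ is required of each coefficient.

\begin{lem}\label{lem:fixed}
Let $k<c$, $w\in\cL^k$ and $B\in\cL^2$. The equation $u=w-K[B,u]$ has a unique solution $u\in\cL^k$. If $k=2$, the same holds for $u=w-\frac12K[u,u]$. If $w$ and $B$ vary in paths, so do the solutions.
\end{lem}

\pf Write either equation as $u=w-K\Phi(u)$, and iterate the right hand side starting from $u=0$. All iterates belong to $\cL^k$. In the formal category, $K$ raises the order of vanishing, which gives existence and uniqueness.

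In the other categories, let $\|\cdot\|$ be the supremum norm over $|x|\leq\varepsilon$ and $t\in[0,1]$. By \eqref{eq:K}, $\|KQ\|\leq C\varepsilon\|Q\|$ with $C$ independent of $\varepsilon$. The map $\Phi$ involves no derivatives with respect to $x$. Hence for small $\varepsilon$ the iteration is a contraction of the set $\|u\|\leq\|w\|+1$, with constant at most $\frac12$. The same estimate shows that any two solutions agree on a small ball. In the analytic category we work on a complex ball, so the limit is holomorphic in $x$.

It remains to prove smoothness. Let $D$ be a partial derivative of order $l\geq1$ in $(t,x)$. Since $\tau\leq1$ in \eqref{eq:K},
\[
\|DKQ\|\leq C\varepsilon\|DQ\|+C_l\|Q\|_{C^{l-1}},
\]
with the same $C$ as above. If the iterates $u_i$ are bounded in $C^{l-1}$, the Leibniz rule then gives $\|Du_{i+1}\|\leq\frac12\|Du_i\|+C_l'$, with $\varepsilon$ independent of $l$. By induction the iterates are bounded in every $C^l$, so they converge in $C^\infty$. \qed\vspace{3mm}

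The next statement is a version of Moser's path method.

\begin{pro}\label{pro:moser}
Assume that $c\geq3$. If $B_t$ is a path of Maurer-Cartan elements along which $\pr B_t$ is constant, then $\lin+B_0$ and $\lin+B_1$ are equivalent.
\end{pro}

\pf The operator $\dM_t=\dM+[B_t,\cdot]$ has square zero, and differentiating \eqref{eq:MC} gives $\dM_t\dot B_t=0$. By Lemma \ref{lem:fixed}, there is a path $u_t\in\cL^1$ with
\[
u_t=K\big(\dot B_t-[B_t,u_t]\big).
\]
In particular, $u_t(0)=0$ and $Ku_t=0$. We claim that $r_t=\dot B_t-\dM_tu_t$ vanishes. By \eqref{eq:homotopy},
\[
Kr_t=u_t-K\dM u_t=\pr\,u_t+\dM Ku_t=0.
\]
Also $\pr\,r_t=0$, because $\pr\dot B_t=0$, $\pr\circ\dM=0$ and $u_t(0)=0$. Since $\dM_tr_t=0$, the identity \eqref{eq:homotopy} in degree $2$ gives $r_t=K\dM r_t=-K[B_t,r_t]$. By the uniqueness in Lemma \ref{lem:fixed}, $r_t=0$.

Thus $\pi_t=\lin+B_t$ satisfies $\dot\pi_t=[\pi_t,u_t]=-[u_t,\pi_t]$, and the flow $\varphi_t$ of $u_t$ satisfies $\varphi_t^*\pi_t=\pi_0$. This flow fixes $x$ and is linear on the fibers, so it exists up to time $1$. It is tangent to the identity because $u_t(0)=0$. \qed

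\begin{thm}\label{thm:MC}
Let $B$ and $B'$ be Maurer-Cartan elements of $\cL$.
\begin{itemize}
\item[\rm(i)] If $c\geq3$ and $\pr B=0$, then $\lin+B$ is linearizable.
\item[\rm(ii)] If $c\geq4$ and $\pr B=\pr B'$, then $\lin+B$ and $\lin+B'$ are equivalent.
\item[\rm(iii)] If $c\geq4$, then every element of $\cP(V)$ is the image under $\pr$ of a Maurer-Cartan element.
\end{itemize}
\end{thm}

\pf For (i), put $B_t(x)=tB(tx)$. Both terms of \eqref{eq:MC} are multiplied by $t^2$ and evaluated at $tx$, so this is a path of Maurer-Cartan elements from $0$ to $B$. As $\pr B_t=0$, Proposition \ref{pro:moser} applies.

For the rest we follow Kuranishi's construction \cite{Kuranishi}. Given $w\in\cL^2$ with $\dM w=0$ and $\pr\,w\in\cP(V)$, let $G=G(w)$ be the solution of $G=w-\frac12K[G,G]$. Then $\pr\,G=\pr\,w$, and hence $\pr[G,G]=0$. Put $R=\dM G+\frac12[G,G]$. Using \eqref{eq:homotopy} in degree $3$ and $[G,[G,G]]=0$, we find
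\[
R=\tfrac12\big([G,G]-\dM K[G,G]\big)=\tfrac12K\dM[G,G]=-K[G,\dM G]=-K[G,R].
\]
By Lemma \ref{lem:fixed}, $R=0$. So $G(w)$ is a Maurer-Cartan element. Taking for $w$ a constant $\kappa\in\cP(V)$ proves (iii).

Finally, let $\kappa=\pr B$. By \eqref{eq:homotopy} and \eqref{eq:MC},
\[
B=\kappa+\dM KB-\tfrac12K[B,B],
\]
that is, $B=G(\kappa+\dM KB)$. Along the path $G(\kappa+t\,\dM KB)$ the projection is constantly $\kappa$. Hence $\lin+B$ is equivalent to $\lin+G(\kappa)$. The same holds for $B'$, which proves (ii). \qed

\begin{rmk}
Equation \eqref{eq:MC} is the triangular classical dynamical Yang-Baxter equation over $\h$, with the exterior algebra of a Lie algebra containing $\h$ replaced by $\X$. Its description by Poisson structures and Maurer-Cartan elements goes back to Xu \cite{Xu}. Parts (ii) and (iii) are analogues of the description of the moduli of formal dynamical $r$-matrices by Etingof and Schiffmann \cite{ES}; see also \cite{Calaque}. In that setting, freeness over $\wedge\h$ is automatic. Here it is supplied, in low degrees, by Lemma \ref{lem:free}.
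\end{rmk}

\section{Poisson structures and their quadratic classes}

We now pass to arbitrary Poisson structures with linear part $\g$. We define their quadratic classes, show that each of them comes from a Maurer-Cartan element, and deduce the main theorems.

Let $\pi_2$ be the quadratic term of the Taylor series of $\pi$. The vertical part of $\pi_2$, that is, the sum of its terms in $\partial/\partial y_i\wedge\partial/\partial y_j$, restricts on $x=0$ to an element $b(\pi_2)\in\X^2$.

\begin{defi}
The {\bf quadratic class} $\kappa(\pi)$ is the image of $b(\pi_2)$ in $N^2$.
\end{defi}

\begin{lem}\label{lem:invariant}
For every quadratic vector field $Y$ on $\g^*$, we have $b([\lin,Y])\in\h\wedge\X^1$. Consequently, equivalent Poisson structures have the same quadratic class.
\end{lem}

\pf If $Y'$ is the vertical part of $Y$, then the vertical part of $[\lin,Y]$ is $-\sum_aX_a\wedge\partial_aY'$. The restriction of $\partial_aY'$ to $x=0$ is linear in $y$, which gives the first claim. An equivalence changes $\pi_2$ by a term $[\lin,Y]$, which gives the second. \qed

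\begin{lem}\label{lem:central}
If $\alpha=\sum_a\alpha^aX_a\in(\cO\otimes\h)^\s$, then $\sum_a\alpha^a\epsilon_a=0$ and $[\alpha,\cL]=0$.
\end{lem}

\pf By invariance, $\alpha(x)$ commutes with the stabilizer of $x$ in $\s$. If the $\s^*$-component of $x$ is regular semisimple, this stabilizer is a Cartan subalgebra, which is its own centralizer. So $\alpha(x)$ fixes $x$. Such points are dense, whence $\sum_a\alpha^a\epsilon_a=0$. In the formal category, we apply this argument to each homogeneous component of $\alpha$. For $Q\in\cL$ it follows that $[\alpha,Q]=\sum_a\alpha^a[X_a,Q]=-\sum_a\alpha^a\epsilon_aQ=0$. \qed

\begin{pro}\label{pro:normal}
If $c\geq2$, every Poisson structure $\pi$ with linear part $\g$ is equivalent to $\lin+B$ for some Maurer-Cartan element $B\in\cL^2$.
\end{pro}

\pf We start with the coordinates of Theorem \ref{thm:levi} and change $x_0$ and $y$ several times. Each change is $\s$-equivariant and tangent to the identity, so the conclusion of that theorem remains valid. At every stage $H$ denotes $\{x_0,\cdot\}$. It annihilates all the $x_a$, so it is vertical, and it is $\s$-invariant.

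\vspace{1mm}\noindent{\em Step 1: the zero set of $H$.} The functions $y_i'=H(y_i)$ agree with $y_i$ to first order and transform in the same way under $\s$. As $H=\sum_iy_i'\,\partial/\partial y_i$, replacing $y$ by $y'$ makes $H$ vanish on $y=0$. Now
\[
\pi=\pi_\h+\sum_{a\geq1}\partial_a\wedge X_a+\partial_0\wedge H+W,
\]
where $W$ is vertical and invariant. Expand $H=A+H_2+\cdots$ and $W=W_0+W_1+W_2+\cdots$ according to the degree in $y$. Then $A\in\cL^1$, $A(0)=X_0$ and $W_2\in\cL^2$. The vertical part of the identity $[H,\pi]=0$ reads
\begin{equation}\label{eq:vertical}
\sum_{a\geq1}X_a\wedge\partial_aH+H\wedge\partial_0H+[H,W]=0.
\end{equation}
The first two terms vanish to second order in $y$. On vertical bivector fields of degree $j=0,1$ in $y$, the operator $[A,\cdot]$ is multiplication by $j-2$ at $x=0$, so it is invertible nearby. Hence the terms of degrees $0$ and $1$ in \eqref{eq:vertical} give $W_0=0$ and then $W_1=0$. The terms of degree $2$ give
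\begin{equation}\label{eq:A}
\sum_{a\geq1}X_a\wedge\partial_aA+A\wedge\partial_0A+[A,W_2]=0.
\end{equation}

\vspace{1mm}\noindent{\em Step 2: $A$ takes values in $\h$.} Write $A=\alpha+\nu$, where $\alpha=\sum_a\alpha^aX_a\in(\cO\otimes\h)^\s$ and $\nu\in(\cO\otimes N^1)^\s$. Then $\alpha(0)=X_0$ and $\nu(0)=0$. Put $Y_0=\alpha$ and $Y_a=X_a$ for $a\geq1$. These form a basis of the $\cO$-module $\cO\otimes\h$. By Lemma \ref{lem:central}, $[\alpha,W_2]=0$, so \eqref{eq:A} becomes
\begin{equation}\label{eq:nu}
\sum_{a\geq0}Y_a\wedge\partial_a\alpha+\sum_{a\geq0}Y_a\wedge\partial_a\nu+\nu\wedge\partial_0A+[\nu,W_2]=0.
\end{equation}
By Lemma \ref{lem:free}, $\X^2=\wedge^2\h\oplus(\h\otimes N^1)\oplus N^2$. Project \eqref{eq:nu} to the middle summand. The first sum disappears, and the last two terms are $\cO$-linear in $\nu$ when $A$ and $W_2$ are regarded as given. We obtain a system
\[
\partial_a\nu=M_a\nu,\qquad M_a\in\cO\otimes\mathrm{End}(N^1),\quad 0\leq a\leq m.
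\]
Since $\nu(0)=0$, uniqueness for ordinary differential equations along rays shows that $\nu=0$. In the formal category, one looks instead at the lowest order term of $\nu$. What remains of \eqref{eq:nu} is
\begin{equation}\label{eq:alpha}
\sum_{a\geq0}Y_a\wedge\partial_a\alpha=0.
\end{equation}

\vspace{1mm}\noindent{\em Step 3: the choice of $x_0$.} Consider the $1$-form
\[
\theta=\sum_{a\geq0}\theta_a\,dx_a=\frac1{\alpha^0}\Big(dx_0-\sum_{a\geq1}\alpha^adx_a\Big).
\]
It satisfies $\sum_a\theta_aY_a=X_0$. Apply $\partial_b$ to this identity, multiply on the left by $Y_b$ and sum over $b$. By \eqref{eq:alpha}, the result is $\sum_{a,b}(\partial_b\theta_a)Y_b\wedge Y_a=0$. Since $\wedge^2\h$ injects into $\X^2$, the form $\theta$ is closed. Thus $\theta=df$, where $f\in\cO$ agrees with $x_0$ to first order. By Lemma \ref{lem:central}, $\sum_a\theta_a\epsilon_a=0$. So $f$ is $\s$-invariant, and
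\[
\{f,\cdot\}=\sum_{a\geq1}\theta_aX_a+\theta_0H.
\]
The part of this vector field which is linear in $y$ is $\sum_a\theta_aY_a=X_0$. Replacing $x_0$ by $f$, we achieve $H=X_0+T$, where $T$ is vertical, invariant and vanishes to second order along $y=0$.

\vspace{1mm}\noindent{\em Step 4: the choice of $y$.} The vector field $H$ is now Euler-like, and we linearize it as in \cite{BLM}. The vector field $T_t$ with coefficients $t^{-2}T(x,ty)$ is regular for $t\in[0,1]$. For $t>0$, $H_t=X_0+tT_t$ is the pullback of $H$ by $(x,y)\mapsto(x,ty)$. Therefore
\[
\dot H_t=t^{-1}[X_0,H_t]=-[T_t,H_t].
\]
So the time $1$ flow of $T_t$ pulls $H$ back to $X_0$. This flow fixes $x$, is $\s$-equivariant, and is tangent to the identity. After applying it, $\{x_a,\cdot\}=\epsilon_a+X_a$ for all $a\geq0$.

Hence $B=\pi-\lin$ is vertical and is invariant under all the $\epsilon_a+X_a$. Invariance under $X_0$ says that its coefficients are homogeneous of degree $2$ in $y$, so they are quadratic polynomials in $y$. Thus $B\in\cL^2$, and \eqref{eq:MC} holds because $\pi$ is Poisson. \qed\vspace{3mm}

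Since $\kappa(\lin+B)=\pr B$, we see that $\kappa(\pi)\in\cP(V)$ whenever $c\geq2$. The following two theorems hold in each of the three categories.

\begin{thm}\label{thm:linearization}
If $c\geq3$, a Poisson structure $\pi$ with linear part $\g$ is linearizable if and only if $\kappa(\pi)=0$.
\end{thm}

\pf The condition is necessary by Lemma \ref{lem:invariant}. It is sufficient by Proposition \ref{pro:normal}, Lemma \ref{lem:invariant} and Theorem \ref{thm:MC}(i). \qed

\begin{thm}\label{thm:classification}
If $c\geq4$, then $\kappa$ is a bijection from the set of equivalence classes of Poisson structures with linear part $\g$ onto $\cP(V)$. In particular, $\g$ is nondegenerate if and only if $\cP(V)=\{0\}$.
\end{thm}

\pf By Proposition \ref{pro:normal} and Lemma \ref{lem:invariant}, it is enough to consider the structures $\lin+B$. Injectivity and surjectivity are then parts (ii) and (iii) of Theorem \ref{thm:MC}. \qed\vspace{3mm}

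The class $\kappa(\pi)$ depends only on the $2$-jet of $\pi$, and $\cP(V)$ does not depend on the category. This yields

\begin{cor}
If $c\geq4$, then two Poisson structures with linear part $\g$ and the same $2$-jet are equivalent. Every formal Poisson structure with this linear part is equivalent to an analytic one, and so is every smooth one when $\s$ is compact.
\end{cor}

\section{Representations and nondegenerate Lie algebras}

To apply these theorems we need to estimate $c$ and to compute the Poisson cone. The first task is elementary.

\begin{pro}\label{pro:codim}
Let $\rho$ be the smallest rank of a nonzero element of $\h_\C\subset\gl(V_\C)$. Then $c\geq\rho-m+1$. If no simple ideal of $\s_\C$ has a nonzero invariant in $V_\C$, then $\rho\geq n/m$, and hence $c\geq4$ as soon as $n\geq m(m+3)$.
\end{pro}

\pf A nonzero point of $\Sigma$ is an eigenvector of some nonzero $\xi\in\s_\C$. The line $\C\xi$ depends on $m-1$ parameters, and $\xi$ has finitely many eigenspaces, each of dimension at most $n-\rho$. So $\dim\Sigma\leq m-1+n-\rho$.

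For the second claim, take $0\neq\xi\in\s_\C$ and $\lambda\in\C$. The conjugates of $\xi$ span a nonzero ideal $\s'$, and at most $m$ of them, say $\xi_i$, suffice to span it. On $\bigcap_i\ker(\xi_i+\lambda)$ the semisimple Lie algebra $\s'$ acts by scalars, hence trivially. So this intersection is zero. The operators $\xi_i+\lambda$ all have the same rank, which is therefore at least $n/m$. \qed\vspace{3mm}

The condition on simple ideals holds if $V_\C$ is irreducible, because $V$ is faithful.

\begin{thm}\label{thm:families}
Assume that $c\geq3$ and $\Hom_\s(\wedge^2V,S^2V)=0$. Then $\g=(\s\oplus\F\,\Id)\ltimes V$ is formally and analytically nondegenerate, and it is smoothly nondegenerate if $\s$ is compact. The assumptions hold whenever $V_\C$ is irreducible, $V_\C\otimes V_\C$ is multiplicity free and $n\geq m(m+2)$.
\end{thm}

\pf We have $(\X^2)^\s=0$, so $\cP(V)=\{0\}$, and Theorem \ref{thm:linearization} applies to every $\pi$. The last assertion follows from $V\otimes V=S^2V\oplus\wedge^2V$ and Proposition \ref{pro:codim}. \qed

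\begin{ex}\label{ex:forms}({\bf forms of degree $d$})
Let $\s=\spl_r$ and $V=S^d\F^r$, so that $\g\cong\gl_r\ltimes S^d\F^r$. By Pieri's rule, $V\otimes V$ is multiplicity free. Every nonzero element of $\spl_r(\C)$ has a conjugate with nonzero $(1,r)$ entry. Conjugating by $\mathrm{diag}(\tau^{-1},1,\dots,1,\tau)$, multiplying by $\tau^2$ and letting $\tau\to0$, we see that every nonscalar element of $\h_\C$ degenerates to a nonzero multiple of the elementary matrix $E_{1r}$. On polynomials in $z_1,\dots,z_r$ this matrix acts as $z_1\partial/\partial z_r$, with image $z_1S^{d-1}\C^r$. Hence
\[
c\geq\binom{r+d-2}{d-1}-r^2+2.
\]
The right hand side increases with $d$. It equals $d-2$ for $r=2$, and $\binom r3+2$ for $d=4$. Therefore $\gl_r\ltimes S^d\F^r$ is analytically nondegenerate if $r=2$ and $d\geq5$, and if $r\geq3$ and $d\geq4$.
\end{ex}

\begin{ex}({\bf prescribed semisimple quotients})
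Every complex simple Lie algebra has a nontrivial irreducible module with multiplicity free tensor square: the standard module in the classical cases, and the modules of dimensions $7$, $26$, $27$, $56$, $248$ for $G_2$, $F_4$, $E_6$, $E_7$, $E_8$. This property is preserved by outer tensor products. So any complex semisimple $\s_0$ has a faithful irreducible module $U$ with this property. By Theorem \ref{thm:families},
\[
(\s_0\oplus\gl_2)\ltimes(U\otimes S^d\C^2)
\]
is analytically nondegenerate for all large $d$. It has $\s_0$ as a quotient. It is indecomposable, since every nonzero ideal contains $U\otimes S^d\C^2$.
\end{ex}

\begin{ex}\label{ex:harmonics}({\bf spherical harmonics})
Let $\mathcal H_j(\R^r)$, $r\geq3$, be the space of harmonic polynomials of degree $j$. Its complexification is an irreducible $\so(r)$-module with multiplicity free tensor square (see \cite{Littelmann}). So the Lie algebra of infinitesimal similarities
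\[
(\so(r)\oplus\R)\ltimes\mathcal H_j(\R^r)
\]
is smoothly nondegenerate for all large $j$. For $r=3$ we have $\mathcal H_j(\R^3)_\C\cong S^{2j}\C^2$, and Example \ref{ex:forms} shows that $j\geq3$ suffices.
\end{ex}

In these examples there are no nonzero invariant classes. In our last family there are, and it is the equation $[\kappa,\kappa]=0$ that rules them out. The mechanism is the one used by Richardson \cite{Richardson} to construct rigid Lie algebras with $H^2(\g,\g)\neq0$.

\begin{thm}\label{thm:obstructed}
Let $j\geq7$ be odd, $\s=\so(3)$ and $V=\mathcal H_j(\R^3)\oplus\R$. Then $\g=(\s\oplus\R\,\Id)\ltimes V$ is formally, analytically and smoothly nondegenerate, but $H^2(\g,S^2\g)\neq0$.
\end{thm}

\pf By Proposition \ref{pro:codim} and Example \ref{ex:forms}, $c\geq2j-2\geq4$. In view of Theorem \ref{thm:classification}, we have to prove that $\cP(V)=\{0\}$ and $H^2(\g,S^2\g)\neq0$. For both statements we may complexify. So let $\s=\spl_2(\C)$ and $V=U\oplus\C z$, where $U=S^{2j}\C^2$. We grade $\X$ by the eigenvalues of $[z\partial_z,\cdot]$ and call them weights. The $X_a$ have weight $0$. The largest weight in $\X^k$ is $k$, and its weight space is $z^k\wedge^kU^*$.

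Since $j$ is odd, the Clebsch-Gordan formula shows that $U$ occurs once in $\wedge^2U$ and not in $S^2U$, and that $\wedge^2U$ has no invariants. Let $\beta$ be the linear bivector field on $U^*$ given by a nonzero invariant map $\wedge^2U\to U$. Then $(\X^2)^\s$ is spanned by $z\beta$ and $X_0\wedge z\partial_z$. The element $z\beta$ has weight $1$, and it does not lie in $\h\wedge\X^1$ because $(\h\otimes U^*)^\s=0$. So it spans $(N^2)^\s$. By \eqref{eq:dpi} and Lemma \ref{lem:invariant}, it is a Poisson cocycle which is not a coboundary. Thus $H^2(\g,S^2\g)\neq0$.

Suppose that $[z\beta,z\beta]=z^2[\beta,\beta]$ lies in $\h\wedge\X^2$. It then comes from an invariant element of $\h\otimes\X^2$ of weight $2$. As $\wedge^2U^*$ has no invariants, this means that
\[
[\beta,\beta]=\sum_{a=1}^3X_a\wedge\phi^a,\qquad\sum_{a=1}^3x_a\otimes\phi^a\in(\s\otimes\wedge^2U^*)^\s.
\]
From $[\beta,[\beta,\beta]]=0$ we get $\sum_aX_a\wedge z^3[\beta,\phi^a]=0$. The sequence \eqref{eq:exact} is exact for $k=4$, and $\X^2$ has no elements of weight $3$. Hence $[\beta,\phi^a]=0$ for all $a$. By the analogue of \eqref{eq:dpi} for $\s\ltimes U$, these identities say that
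\[
\pi_{\s\ltimes U}+\beta+\tfrac12\sum_{a=1}^3x_a\phi^a
\]
is a linear Poisson structure. It defines a Lie algebra $\mathfrak l=\s\oplus U$ which contains $\s$, and in which $[U,U]$ projects onto $U$.

An ideal of $\mathfrak l$ is an $\s$-submodule, and $\s$ is not an ideal. So a nonzero ideal contains $U$, as does its derived algebra. Hence $\mathfrak l$ is semisimple. The centralizer in $\mathfrak l$ of a nonzero semisimple element of $\s$ has dimension $2$. So $\mathfrak l$ has rank at most $2$, and $\dim\mathfrak l\leq14$. This contradicts $\dim\mathfrak l=2j+4\geq18$. Therefore $\cP(V)=\{0\}$. \qed

\begin{rmk}
The Poisson cone need not be zero. Let $\s=\spl_2$ and $V=S^d\F^2\oplus\F z$ with $d$ odd, and let $\omega$ be a nonzero invariant constant bivector field on $(S^d\F^2)^*$. Then $z^2\omega$ is a Maurer-Cartan element. It has weight $2$, which does not occur in $\h\wedge\X^1$. So $\lin+z^2\omega$ is not linearizable.
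\end{rmk}

\end{document}
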